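\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{assumptionA}{Assumption A}
\newtheorem*{assumptionB}{Assumption B}
\def\E{\mathbb E}\def\R{\mathbb R}\def\PP{\mathbb P}
\def\C{\mathcal C}\def\F{\mathcal F}\def\G{\mathcal G}
\def\K{\mathcal K}\def\N{\mathcal N}\def\U{\mathcal U}
\def\bH{\mathbf H}\def\bP{\mathbf P}\def\bK{\mathbf K}
\def\bX{\mathbf X}\def\bB{\mathbf B}
\def\eps{\epsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\clip}{clip}

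\title{Mean field games of timing and bank runs with private signals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study mean field games of timing in which each player sees the Brownian common noise $B$ only through a private signal $B+\sigma W^i$, and the reward may depend on the player's rank among the stopping times. We characterize the limits of approximate Nash equilibria. They are exactly the equilibria of mean field games with a deterministic clock and Gaussian sunspots, observed privately with correlations $\rho,\rho^2,\rho^3,\ldots$, where $\rho=(1+\sigma^2)^{-1/2}$. We prove that such equilibria exist under a one-sided condition on ties, which covers all continuous rewards and the bank run model of Carmona, Delarue and Lacker. Counterexamples show that the condition on ties cannot be dropped, that strong equilibria may fail to exist, that every power of $\rho$ is needed, and that for general signals there may be no approximate equilibria.
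\end{abstract}

\maketitle

\section{Introduction}

The study of bank runs as games among depositors goes back at least to Diamond and Dybvig \cite{DD}. Carmona, Delarue and Lacker \cite{CDL} considered a version in continuous time, in which each depositor watches a private noisy signal of the bank's assets and decides when to withdraw. From it they abstracted the class of \emph{mean field games of timing}. Their central result \cite[Theorems 4.4--4.6]{CDL} is that weak mean field equilibria (MFE) exist, and that they are exactly the limits of approximate Nash equilibria of the $n$-player games.

That result has two hypotheses. Every player must observe all of the noises, and the reward must be jointly continuous in the player's stopping time $t$ and the distribution $m$ of all stopping times. The bank run model violates both, since its signals are private and its reward depends on $m[0,t]$. The authors report that their earlier attempt at partial information had a flawed proof. They also show that their other route to existence, through complementarities, is unsuited to rewards involving $m[0,t]$ \cite[Proposition 3.7]{CDL}.

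There is now a large literature on mean field games of stopping; see \cite{Nutz,PT,CDD} and the references in \cite{CDD}. Among the works with common noise, Ferrari and Pajola \cite{FP} construct strong randomized equilibria when that noise is generated by a countable partition. Dumitrescu, Leutscher and Tankov \cite{DLT} allow partial information in discrete time. Campbell and Zhang \cite{CZ} and Souganidis, Xu and Zariphopoulou \cite{SXZ} prove existence in particular models of sequential testing and information acquisition. We know of no characterization of the limit points for the signal $B+\sigma W^i$, and of no existence theorem covering the bank run model. One obstacle is that the joint law of two such signals is singular with respect to the product of their laws. The absolute continuity condition of Milgrom and Weber \cite{MW}, the usual source of compactness in Bayesian games, therefore fails.

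We prove the limit theorem, its converse and the existence theorem for this signal, and we allow the reward to depend on $m[0,t)$ and $m[0,t]$. A new notion of weak MFE is required. Under full information, weak limits create additional common randomness which everybody observes \cite{CDL,Lacker}. With private signals the additional randomness is observed with noise, like the private sunspots of the economics literature (see, e.g., \cite{Mitkov}). Here the sunspots are not part of the model, and their structure is forced: they can be taken Gaussian, with correlations that are powers of the correlation $\rho$ between the signal and $B$. We also show that two natural strengthenings are false, namely existence of strong MFE and the extension to arbitrary signal filtrations.

The limit theorems rest on the structure of weak limits of Wiener chaoses. Herry, Malicet and Poly \cite{HMP} showed that limits of Gaussian polynomials of bounded degree are again Gaussian polynomials; related decompositions appear in De and Servedio \cite{DS}. Assaad \cite{Assaad} described these limits through ``primitive'' Gaussian coordinates and identified their Ornstein--Uhlenbeck rates. Parts (a) and (b) of Lemma \ref{le:primitive} are a version of that description, reproved here in the form we need. We add the filtrations and the conditional expectations required for optimal stopping. The existence proof uses a different idea. We choose the time grid of a discrete game together with its equilibrium, by an argument of Borsuk--Ulam type, so that no single step of the noise has much influence on the population. The invariance principle of Mossel, O'Donnell and Oleszkiewicz \cite{MOO} then carries this equilibrium to the Brownian game.

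Section \ref{se:run} recalls the bank run, and Section \ref{se:results} states the results. Sections \ref{se:grid} and \ref{se:chaos} develop the tools. The limit theorems are proved in Section \ref{se:limit}, existence in Section \ref{se:existence}, and the negative results in Section \ref{se:examples}. The appendix contains the fixed point lemma.

\section{A Bank Run with Private Signals}\label{se:run}

Fix $T>0$ and $\sigma>0$, and let $B,W^1,W^2,\ldots$ be independent Wiener processes on $[0,T]$. The process $B$ drives the value of the bank's assets, whose liquidation value is $L(B_t)$ for a measurable function $L$. Depositor $i$ observes only
\[
X^i=\rho(B+\sigma W^i)=\rho B+\sqrt{1-\rho^2}\,W^i,\qquad \rho=(1+\sigma^2)^{-1/2}\in(0,1).
\]
Deposits earn a rate $\overline r$ above the risk free rate $r$. As in \cite[Example 3.1]{CDL}, a depositor who withdraws at time $t$ and is served after a fraction $x$ of the population receives $G(B,t,x)$, where
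\[
G(b,t,x)=e^{(\overline r-r)t}\big[1\wedge(L(b_t)-x)^+\big].
\]
If $m$ is the distribution of withdrawal times, then $x$ lies between $u=m[0,t)$ and $v=m[0,t]$. A rule for ties is a probability measure $\eta$ on $[0,1]$, and the resulting reward is
\begin{equation}\label{eq:run}
\int_{[0,1]}G\big(b,t,u+x(v-u)\big)\,\eta(dx).
\end{equation}
The choices $\eta=\delta_0$ and $\eta=\delta_1$ give the conventions $m[0,t)$ and $m[0,t]$, both of which appear in \cite{CDL}. The second is exactly Example 3.1 there. Lebesgue measure corresponds to serving tied depositors in random order.

\section{Games of Timing with Private Signals: Main Results}\label{se:results}

Let $\C=C([0,T])$. For a probability measure $m$ on $[0,\infty)$, the \emph{rank} of $t$ is the pair $\rk(m,t)=(m[0,t),m[0,t])$. Let
\[
K=\mathcal P([0,T])\times[0,T]\times\{(u,v):0\le u\le v\le1\}.
\]
This space is compact for the sum $d$ of the $1$-Wasserstein distance, the usual distance and the maximum distance on the three factors. The reward is a function $F:\C^2\times K\to\R$. All $\sigma$-fields below are completed.

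\begin{assumptionA}
$F$ is bounded and measurable, and $F(b,w,\cdot)$ is continuous on $K$ for Wiener-almost every $(b,w)$.
\end{assumptionA}

When $F$ does not depend on $(u,v)$, this is Assumption D of \cite{CDL}, and we then call $F$ a \emph{continuous reward}. In general $(m,t)\mapsto F(b,w,m,t,\rk(m,t))$ is discontinuous.

\subsection{The $n$-player game}
Player $i$ chooses a stopping time $\tau_i\le T$ of the filtration generated by $X^i$, and receives
\[
\E\big[F(B,W^i,\mu^n,\tau_i,\rk(\mu^n,\tau_i))\big],\qquad \mu^n=\frac1n\sum_{j=1}^n\delta_{\tau_j}.
\]
The profile $(\tau_1,\ldots,\tau_n)$ is an \emph{$\eps$-Nash equilibrium} if no player can gain more than $\eps$ by changing her stopping time. Its \emph{outcome} is
\[
P_n=\frac1n\sum_{i=1}^n\Law\big(B,W^i,\mu^n,\tau_i,\rk(\mu^n,\tau_i)\big).
\]
Outcomes belong to the set $\mathcal O$ of laws on $\C^2\times K$ whose first marginal is Wiener measure. This set is compact for weak convergence, which is metrized on it by the $1$-Wasserstein distance $d_{\mathcal O}$.

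\subsection{The mean field game}
An \emph{environment} consists of the following deterministic data:
\begin{itemize}
\item a \emph{clock}, that is, a continuous nondecreasing map $\theta$ of $[0,1]$ onto $[0,T]$;
\item for each $j\ge1$, an integer $k_j\ge1$ and a continuous nondecreasing function $q_j$ on $[0,1]$ with $q_j(0)=0$.
\end{itemize}
Put $k_0=1$ and $q_0=\theta$. Take independent Wiener processes $\beta^j,\widetilde\beta^j$, $j\ge0$, with $(\beta^0,\widetilde\beta^0)=(B,W)$, and an independent uniform variable $U$ on $[0,1]$. Define
\[
\xi^j_s=\beta^j_{q_j(s)},\qquad
\zeta^j_s=\rho^{k_j}\xi^j_s+\sqrt{1-\rho^{2k_j}}\,\widetilde\beta^j_{q_j(s)},\qquad s\in[0,1].
\]
Thus $\xi^0=B\circ\theta$ and $\zeta^0=X\circ\theta$, where $X=\rho(B+\sigma W)$. For $j\ge1$ with $q_j\not\equiv0$, we call $\xi^j$ a \emph{sunspot of order $k_j$}. The common noise is $\xi=(\xi^j)_{j\ge0}$, and the representative player observes $\zeta=(\zeta^j)_{j\ge0}$. Let $\G_s=\sigma(\zeta_{s'}:s'\le s)$.

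A \emph{strategy} is a $[0,1]$-valued stopping time $S$ of $(\G_s\vee\sigma(U))_s$. It determines
\[
\nu=\Law(S\,|\,\xi),\qquad \mu=\nu\circ\theta^{-1},\qquad z(s)=\big(\mu,\theta(s),\rk(\nu,s)\big)\in K.
\]
Its \emph{outcome} and its \emph{regret} are
\[
P(S)=\Law(B,W,z(S)),\qquad R(S)=\sup_{S'}\E[F(B,W,z(S'))]-\E[F(B,W,z(S))],
\]
where $S'$ ranges over strategies and the process $z$ is held fixed.

An environment is \emph{plain} if $\theta$ is a homeomorphism and there are no sunspots. Then $\tau=\theta(S)$ is just a randomized stopping time of $X$, and the outcome and regret depend only on $\tau$. We call $\tau$ a \emph{plain strategy} and write $P(\tau)$, $R(\tau)$.

\begin{definition}
A \emph{weak MFE} is the outcome of a strategy with zero regret in some environment. A \emph{strong MFE} is a plain strategy with zero regret.
\end{definition}

Strong MFE are those of \cite[Definition 3.2]{CDL}, with private randomization allowed. On an interval where $\theta$ is constant, real time stands still while players read sunspots and join the queue. This describes a run whose duration tends to zero with $n$, but in which the order of arrival still matters.

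\subsection{Limit theorems and existence}

\begin{theorem}\label{th:limit}
Suppose Assumption A holds. Let $P_n$ be the outcomes of $\eps_n$-Nash equilibria, for $n$ in an infinite set, with $\eps_n\to0$. Then $(P_n)$ is relatively compact and each of its limit points is a weak MFE.
\end{theorem}

\begin{theorem}\label{th:converse}
Suppose Assumption A holds. For every weak MFE $P$ there are $\eps_n\to0$ and $\eps_n$-Nash equilibria, $n\ge1$, whose outcomes converge to $P$.
\end{theorem}

For existence we ask that joining a group of simultaneous stoppers be always at least as good as stopping just before it, or always at least as good as stopping just after it.

\begin{assumptionB}
One of the following inequalities holds for almost every $(b,w)$ and all $(m,t,u,v)\in K$:
\begin{enumerate}
\item[(B.1)] $F(b,w,m,t,u,v)\ge F(b,w,m,t,u,u)$;
\item[(B.2)] $F(b,w,m,t,u,v)\ge F(b,w,m,t,v,v)$.
\end{enumerate}
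\end{assumptionB}

This holds automatically if $F$ depends on at most one of $u$ and $v$.

\begin{theorem}\label{th:existence}
Under Assumptions A and B, a weak MFE exists.
\end{theorem}

The reward \eqref{eq:run} satisfies Assumption A. It satisfies (B.2) because $G$ is nonincreasing in $x$. We therefore obtain:

\begin{corollary}
For every $\sigma>0$, every measurable $L$ and every rule $\eta$ for ties, the bank run game with reward \eqref{eq:run} has a weak MFE. Its $n$-player versions have $\eps_n$-Nash equilibria with $\eps_n\to0$, and the limit points of their outcomes are exactly the weak MFE.
\end{corollary}

\subsection{What cannot be improved}

\begin{theorem}\label{th:sharp}
Let $\sigma>0$.
\begin{enumerate}[(a)]
\item The reward $F=u-2v$ satisfies Assumption A and has no weak MFE.
\item There is a continuous reward with no strong MFE.
\item For each $k\ge1$ there are a continuous reward and a weak MFE for it which arises only in environments containing a sunspot of order $k$.
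\item In the setting of \cite[Section 3]{CDL} with Wiener noises, there are a signal filtration, a continuous reward and $\eps>0$ such that for all large $n$ the $n$-player game has no $\eps$-Nash equilibrium.
\end{enumerate}
\end{theorem}

We do not know whether the particular reward \eqref{eq:run} always has a strong MFE. Nor do we treat the variant in which depositors observe past withdrawals.

\section{Discretization}\label{se:grid}

Assumption A is in force from now on. Put $\|F\|=\E\sup_{z\in K}|F(B,W,z)|$. Call $F$ \emph{regular} if it is a bounded Lipschitz function of $z$ and of finitely many values of $b$ and $w$. Regular functions are dense for $\|\cdot\|$. Indeed, as an integrable $C(K)$-valued map, $F$ is a limit of simple maps $\sum_i1_{E_i}(b,w)F(b^i,w^i,\cdot)$. One then approximates each $1_{E_i}$ in $L^1$ by $[0,1]$-valued Lipschitz cylinder functions, and each $F(b^i,w^i,\cdot)$ uniformly by Lipschitz functions. If Assumption B holds, this construction preserves its inequality at \emph{every} point, up to an arbitrarily small additive constant.

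Let $\omega(x)=\E\sup_{d(z,z')\le\sqrt x}|F(B,W,z)-F(B,W,z')|+2\sqrt x\sup|F|$. Then $\omega(0+)=0$, and Markov's inequality shows that for any random variable $D\ge0$,
\begin{equation}\label{eq:modulus}
\E\sup_{d(z,z')\le D}|F(B,W,z)-F(B,W,z')|\le\omega(\E D).
\end{equation}

Fix an environment and a grid $\Gamma=\{0=s_0<\cdots<s_J=1\}$. Its \emph{cells} are the singletons $\{s_l\}$ and the \emph{gaps} $(s_{l-1},s_l)$, in their natural order. Write $s_c=\sup c$ for a cell $c$. A \emph{plan} is a family $a=(a_c)$ of nonnegative random variables with sum one, such that $a_c$ is $\G_{s_c}$-measurable. For a plan $a$, define
\[
p_c=\E[a_c\,|\,\xi],\qquad
z_c=\Big(\sum_{c'}p_{c'}\delta_{\theta(s_{c'})},\ \theta(s_c),\ \sum_{c'<c}p_{c'},\ \sum_{c'\le c}p_{c'}\Big),\qquad Y_c=F(B,W,z_c).
\]
Its outcome $P^\Gamma(a)$ and regret $R^\Gamma(a)$ are given by
\[
\int\varphi\,dP^\Gamma(a)=\sum_c\E[a_c\varphi(B,W,z_c)],\qquad
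R^\Gamma(a)=\sup_{a'}\sum_c\E[a'_cY_c]-\sum_c\E[a_cY_c].
\]
Both are continuous in $a$ for the $L^1$ norm. The supremum over plans $a'$ is a finite optimal stopping problem. Its value is $\E V_{\{0\}}$, where
\begin{equation}\label{eq:snell}
V_{\{1\}}=\E[Y_{\{1\}}\,|\,\G_1],\qquad V_c=\E[Y_c\,|\,\G_{s_c}]\vee\E[V_{c^+}\,|\,\G_{s_c}],
\end{equation}
and $c^+$ is the cell following $c$.

A strategy $S$ \emph{induces} the plan $a_c=\PP(S\in c\,|\,\zeta)$. The grid is \emph{$\delta$-fine} for $S$ if every gap $c$ satisfies $\PP(S\in c)<\delta$ and $\theta(\sup c)-\theta(\inf c)<\delta$. Every strategy has a $\delta$-fine grid. The point of the next lemma is its uniformity: private noise prevents a crowd from gathering at a random time.

\begin{lemma}\label{le:grid}
\begin{enumerate}[(a)]
\item Induced plans are dense in $L^1$ among all plans.
\item There is a positive function $\kappa$ with $\kappa(0+)=0$, depending only on $F,\rho,T$, with the following property. If $\Gamma$ is $\delta$-fine for $S$ and $a$ is the induced plan, then
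\[
d_{\mathcal O}(P(S),P^\Gamma(a))+|R(S)-R^\Gamma(a)|\le\kappa(\delta).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $A_c=\sum_{c'\le c}a_{c'}$ and let $h>0$ be small. For each gap $c$, replace $A_c$ by $\E[A_c\,|\,\G_{s_c-h}]$, and then take running maxima over the cells. Stop in the first cell where the result is at least $U$, using the point $s_c-h$ if this cell is a gap. This defines a strategy. Since $\zeta$ has continuous paths, $(\G_s)$ is left-continuous, so the induced plans converge to $a$ as $h\downarrow0$.

(b) The Gaussian spaces of $\xi$ and $\zeta$ have orthonormal bases forming independent pairs with correlations at most $\rho$. Nelson's hypercontractive inequality \cite[Chapter 5]{Janson} therefore gives $\|p_c\|_2\le\|a_c\|_{1+\rho^2}\le(\E a_c)^{1/(1+\rho^2)}$. With $\alpha=\frac{1-\rho^2}{2(1+\rho^2)}$, it follows that
\begin{equation}\label{eq:hyper}
\E\max_{\text{gaps}}p_c\le\Big(\sum_{\text{gaps}}(\E a_c)^{1+2\alpha}\Big)^{1/2}\le\delta^\alpha.
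\end{equation}
For every cell $c$ and every $s\in c$ we have $d(z(s),z_c)\le2\delta+\max_{\text{gaps}}p_{c'}$. Moreover, if $S'$ induces $a'$, then $\PP(S'\in c\,|\,\xi,\zeta)=a'_c$. Hence the outcomes differ by at most $2\delta+\delta^\alpha$. By (a) and \eqref{eq:modulus}, the regrets differ by at most $2\omega(2\delta+\delta^\alpha)$.
\end{proof}

\section{Sunspots as limits of Wiener chaos}\label{se:chaos}

\subsection{A space of limits}
Fix a free ultrafilter $\U$ on the positive integers. In this section and in the proof of Proposition \ref{pr:main}, $\lim$ denotes the limit along $\U$. The following construction is an elementary substitute for a Loeb space.

Consider all $L^2$-bounded sequences $(Z_n)$ of real functionals of $(B,W)$. By Kolmogorov's extension theorem, there is a probability space carrying a random variable $[Z_n]$ for each such sequence, with
\[
\Law([Z^1_n],\ldots,[Z^l_n])=\lim\Law(Z_n^1,\ldots,Z_n^l).
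\]
Then $\E[Z_n]$, the mean of the bracket, equals $\lim\E Z_n$, by uniform integrability. Brackets commute with continuous functions of finitely many variables, whenever the resulting sequence is $L^2$-bounded, because the graph of such a function is closed. Constant sequences give a copy of $(B,W)$, denoted by the same letters.

For a sequence $\K=(\K_n)$ of $\sigma$-fields, let $\bK$ be generated by the $[Z_n]$ with $Z_n$ being $\K_n$-measurable. Testing against uniformly bounded $\K_n$-measurable sequences gives
\begin{equation}\label{eq:ce}
\E\big([Z_n]\,\big|\,\bK\big)=\big[\E(Z_n\,|\,\K_n)\big].
\end{equation}
Every $[0,1]$-valued $\bK$-measurable variable has a \emph{lift}: it equals $[Z_n]$ for some $[0,1]$-valued $\K_n$-measurable $Z_n$. Indeed, variables with a lift are dense in $L^1$, and they form a closed set because ultraproducts of metric spaces are complete.

Let $H=L^2([0,T];\R^2)$, and let $I_k$ be the multiple integral of order $k$ with respect to $(B,W)$. Let $\bH_k$ be the space of variables $[I_k(f_n)]$, where the $f_n\in H^{\otimes k}$ are symmetric and bounded in norm. All $L^p$ norms, $1\le p<\infty$, are equivalent on a fixed chaos, so inner products pass to the limit. Thus $\bH_k$ is isometric to an ultrapower of the $k$th chaos, and in particular is closed in $L^2$. Call $[I_k(f_n)]$ \emph{primitive} if $\lim\|f_n\|_{(l)}=0$ for $0<l<k$, where
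\[
\|f\|_{(l)}=\sup\big\{\langle f,g\otimes h\rangle:\ g\in H^{\otimes l},\ h\in H^{\otimes(k-l)},\ \|g\|,\|h\|\le1\big\}.
\]
For $k\ge1$, the primitive variables form a closed subspace $\bP_k$ of $\bH_k$.

Now suppose each $\K_n$ is generated by $I_1(H_n)$ for a closed subspace $H_n\subset H$. Let $\bH_k(\K)$ and $\bP_k(\K)$ be the closed subspaces obtained by requiring $f_n\in H_n^{\otimes k}$. By \eqref{eq:ce}, conditioning on $\bK$ maps $\bH_k$ into $\bH_k(\K)$.

\begin{lemma}\label{le:primitive}
\begin{enumerate}[(a)]
\item The primitive variables of all orders are centered and jointly Gaussian.
\item Each element of $\bH_k(\K)$ is measurable with respect to $\bP_1(\K),\ldots,\bP_k(\K)$.
\item A family of primitive variables whose conditional means given $\bK$ vanish is independent of $\bK$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We use the theorem of Nualart--Peccati and Peccati--Tudor \cite[Theorems 5.2.7 and 6.2.3]{NP}. It states that vectors of multiple integrals of fixed orders converge to a centered Gaussian vector if their covariances converge and, for each component $I_k(f_n)$, the contractions $f_n\otimes_lf_n$, $0<l<k$, tend to zero. Viewing $f$ as a Hilbert--Schmidt operator gives $\|f\otimes_lf\|\le\|f\|_{(l)}\|f\|$. Given finitely many primitive variables, apply the theorem along a subsequence on which the joint law, the covariances and these norms converge to their $\U$-limits.

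(b) The case $k=1$ is trivial, and we use induction. Let $\mathbf D$ be the closed subspace of $\bH_k(\K)$ of variables measurable with respect to $\bP_1(\K),\ldots,\bP_{k-1}(\K)$. Let $g_n\in H_n^{\otimes l}$ and $h_n\in H_n^{\otimes(k-l)}$ be symmetric and bounded. By the product formula, $I_k(g_n\otimes h_n)$ differs from $I_l(g_n)I_{k-l}(h_n)$ by $L^2$-bounded, $\K_n$-measurable terms in lower chaoses. So $[I_k(g_n\otimes h_n)]\in\mathbf D$. If $[I_k(f_n)]\in\bH_k(\K)$ is orthogonal to $\mathbf D$, we thus get $\lim\langle f_n,g_n\otimes h_n\rangle=0$. Choosing $g_n,h_n$ to nearly attain $\|f_n\|_{(l)}$ shows that $[I_k(f_n)]$ is primitive. Hence $\bH_k(\K)=\mathbf D+\bP_k(\K)$.

(c) Let $Q$ be a polynomial in the given variables. It lies in a finite sum of the spaces $\bH_k$. By (b), $\E[Q\,|\,\bK]$ is measurable with respect to $\bigcup_k\bP_k(\K)$. The given variables are orthogonal to this family, hence independent of it by (a). So $\E[Q\,|\,\bK]=\E Q$. The claim follows because polynomials are dense in Gaussian $L^2$ spaces.
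\end{proof}

\subsection{Realizations of an environment}
Consider $L^2$-bounded sequences $f=(f_n)$ in the $k$th chaos of one-dimensional Wiener space, and write $f(B)=[f_n(B)]$ and $f(X)=[f_n(X)]$. One of these variables is primitive if and only if the other is. Let $\N_k$ be the Hilbert space of such primitive sequences, modulo null sequences, and let $\N=\bigoplus_{k\ge1}\N_k$. Mehler's formula reads
\begin{equation}\label{eq:mehler}
\E[f_n(X)\,|\,B]=\rho^kf_n(B),\qquad\E[f_n(B)\,|\,X]=\rho^kf_n(X).
\end{equation}

Given increasing homeomorphisms $\theta_n:[0,1]\to[0,T]$, define $\Pi_sf=(\E[f_n\,|\,\F_{\theta_n(s)}])_n$, where $(\F_t)$ is the canonical filtration. Restricting a kernel to $[0,t]^k$ does not increase $\|\cdot\|_{(l)}$. So the $\Pi_s$ are increasing orthogonal projections on each $\N_k$. Let $e^0\in\N_1$ be the constant sequence $b\mapsto b_T$.

A \emph{realization} of an environment consists of such $\theta_n$, and of $e^j\in\N_{k_j}$ for $j\ge1$, satisfying
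\begin{equation}\label{eq:real}
\langle\Pi_se^j,e^{j'}\rangle=1_{\{j=j'\}}\,q_j(s),\qquad j,j'\ge0,\quad s\in[0,1].
\end{equation}
For $j=j'=0$ this says $\lim\theta_n(s)=\theta(s)$. Given a realization, set
\[
\xi^j_s=(\Pi_se^j)(B),\qquad\zeta^j_s=(\Pi_se^j)(X).
\]
By Lemma \ref{le:primitive}(a), \eqref{eq:mehler} and \eqref{eq:real}, these processes have the joint law prescribed by the environment, and $\xi^0=B\circ\theta$, $\zeta^0=X\circ\theta$. After choosing continuous versions and adjoining $U$, we may use them as our model of the environment.

Let $\bX_s$ and $\bB$ be the limit $\sigma$-fields associated with $(\F^X_{\theta_n(s)})_n$ and the constant sequence $\F^B_T$. For every integrable function $\Phi$ of $(\xi,\zeta)$,
\begin{equation}\label{eq:sufficient}
\E[\Phi\,|\,\bX_s]=\E[\Phi\,|\,\G_s],\qquad\E[\Phi\,|\,\bB]=\E[\Phi\,|\,\xi].
\end{equation}
To see the first identity, note that $\G_s\subset\bX_s$, and that $\sigma(\xi,\zeta)$ is generated by $\G_s$ and the variables
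\[
\zeta^j_{s'}-\zeta^j_s\quad(s'>s),\qquad\xi^j_{s'}-\rho^{k_j}\zeta^j_{s'}\quad(s'\in[0,1]).
\]
These are primitive, and by \eqref{eq:ce} and \eqref{eq:mehler} their conditional means given $\bX_s$ vanish. By Lemma \ref{le:primitive}(c) they are independent of $\bX_s$. The second identity follows in the same way, using the variables $\zeta^j_{s'}-\rho^{k_j}\xi^j_{s'}$.

\begin{lemma}\label{le:realize}
Every environment has a realization.
\end{lemma}

\begin{proof}
Take $\theta_n(s)=(1-\frac1n)\theta(s)+\frac{Ts}n$. For $1\le l\le n$, choose orthonormal functions $(h_{l,j})_{j\ge1}$ in $L^2[0,T]$ with zero integral, supported in $[\theta_n(\frac{l-1}n),\theta_n(\frac ln)]$. Let $\mathrm{He}_k$ be the Hermite polynomial of degree $k$, normalized to have unit Gaussian norm, and put
\[
e^j_n(b)=\sum_{l=1}^n\sqrt{q_j(\tfrac ln)-q_j(\tfrac{l-1}n)}\ \mathrm{He}_{k_j}\Big(\int h_{l,j}\,db\Big).
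\]
The norms $\|\cdot\|_{(i)}$, $0<i<k_j$, of its kernel are at most the largest coefficient in this sum, which tends to zero. So $e^j\in\N_{k_j}$. For $(j,j')\ne(0,0)$, the identity \eqref{eq:real} holds exactly at level $n$ when $ns$ is an integer. Rounding $s$ to such a point has a vanishing effect, by uniform continuity of the $q_j$.
\end{proof}

\begin{lemma}\label{le:transfer}
Fix a realization and a grid $\Gamma$. Let $a^n$ be plans of the plain environments with clocks $\theta_n$, and let $p^n_c=\E[a^n_c\,|\,B]$. Then $a_c=\E([a^n_c]\,|\,\zeta)$ defines a plan of the realized environment. If each $[p^n_c]$ is $\xi$-measurable, then
\[
P^\Gamma(a)=\lim P^\Gamma(a^n),\qquad R^\Gamma(a)=\lim R^\Gamma(a^n).
\]
\end{lemma}

\begin{proof}
Since $[a^n_c]$ is $\bX_{s_c}$-measurable, \eqref{eq:sufficient} gives $\E([a_c^n]\Phi)=\E([a^n_c]\,\E[\Phi\,|\,\G_{s_c}])$ for bounded functions $\Phi$ of $(\xi,\zeta)$. Hence
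\begin{equation}\label{eq:project}
\E([a^n_c]\,|\,\xi,\zeta)=\E([a^n_c]\,|\,\G_{s_c})=a_c,
\end{equation}
and $a$ is a plan. By \eqref{eq:ce}, $[p^n_c]=\E([a^n_c]\,|\,\bB)$. If this is $\xi$-measurable, it equals $\E([a^n_c]\,|\,\xi)=p_c$. For regular $\varphi$ we then have $[\varphi(B,W,z^n_c)]=\varphi(B,W,z_c)$, and \eqref{eq:project} gives
\[
\lim\E\big(a^n_c\varphi(B,W,z^n_c)\big)=\E\big(a_c\varphi(B,W,z_c)\big).
\]
This proves convergence of the outcomes, and of the expected rewards when $F$ is regular. For regular $F$, backward induction in \eqref{eq:snell}, using \eqref{eq:ce} and \eqref{eq:sufficient}, gives $[V^n_c]=V_c$. So the regrets converge. The general case follows by density, since replacing $F$ by $F'$ changes any regret by at most $2\|F-F'\|$.
\end{proof}

\section{Proofs of the limit theorems}\label{se:limit}

Both theorems will be deduced from the following statement about the mean field game.

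\begin{proposition}\label{pr:main}
A law $P$ is a weak MFE if and only if there are plain strategies $\tau_n$ with $R(\tau_n)\to0$ and $P(\tau_n)\to P$.
\end{proposition}

\begin{proof}
Suppose first that $P=P(S)$ and $R(S)=0$. Realize the environment by Lemma \ref{le:realize}. Take a $\delta$-fine grid $\Gamma$ for $S$, and let $a$ be the induced plan. Lift the $\bX_{s_c}$-measurable variables $\sum_{c'\le c}a_{c'}$, using the constant $1$ for the last cell, and take running maxima. This gives plans $a^n$ with $[a^n_c]=a_c$. By Lemma \ref{le:grid}(a), we may assume that they are induced by plain strategies.

By \eqref{eq:sufficient}, $[p^n_c]=\E[a_c\,|\,\bB]$ is $\xi$-measurable, so Lemma \ref{le:transfer} applies. The grid is $\delta$-fine for the $n$th strategy for all $n$ in a set belonging to $\U$. By Lemma \ref{le:grid}(b), one of these strategies has regret at most $3\kappa(\delta)$ and outcome within $3\kappa(\delta)$ of $P$. Let $\delta\downarrow0$.

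Conversely, let $\tau_n$ be as in the statement. Write $\lambda_n=\Law(\tau_n)$ and $\mu_n=\Law(\tau_n\,|\,B)$. For each $N$, use quantiles to choose $0=t^n_{N,0}\le\cdots\le t^n_{N,N}=T$ such that each open interval between consecutive points has $\lambda_n$-mass at most $1/N$.

\textbf{Step 1: The common noise.} Call $[0,t)$ and $[0,t]$ \emph{initial intervals}, and let $(I_n)$ be a sequence of them. By \eqref{eq:mehler}, the part of $\mu_n(I_n)$ in chaoses of order above $k$ has norm at most $\rho^k$. By Lemma \ref{le:primitive}(b), $[\mu_n(I_n)]$ is therefore measurable with respect to countably many variables $f(B)$ with $f\in\bigcup_k\N_k$.

For each $N$, $[\mu_n(I_n)]$ is within $1/N$ in $L^1$ of one of the $2N+2$ variables obtained from the initial intervals with endpoints $t^n_{N,i}$. Thus a single sequence $f^1,f^2,\ldots\in\bigcup_k\N_k$ serves for all $(I_n)$. We normalize it so that $\|f^i_n\|_2\le1$.

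\textbf{Step 2: The clock.} Let $h_{n,N}:[0,T]\to[0,1]$ be an increasing homeomorphism which sends the distinct points among the $t^n_{N,i}$ to equally spaced points. Define
\[
g_n(t)=t+\sum_{i\ge1}2^{-i}\big\|\E[f^i_n\,|\,\F_t]\big\|_2^2+\sum_{N\ge1}2^{-N}h_{n,N}(t).
\]
This function is continuous and strictly increasing, with $g_n(0)=0$ and $g_n(T)\le T+2$. Let $\widetilde\theta_n$ be the inverse of $g_n/g_n(T)$. Each summand of $g_n$, composed with $\widetilde\theta_n$, is $(T+2)$-Lipschitz.

In particular, the distinct points among the $\widetilde\theta_n^{-1}(t^n_{N,i})$ are at least $2^{-N}/(N(T+2))$ apart. If $s<s'$ are consecutive such points, the function $\lambda_n[0,\widetilde\theta_n(\cdot)]$ oscillates by at most $1/N$ on $[s,s')$. By \cite[Theorem 12.3]{Billingsley}, these functions are relatively compact in the Skorokhod $J_1$ topology. Hence there are increasing homeomorphisms $\gamma_n$ of $[0,1]$ and a probability measure $\lambda$ on $[0,1]$ such that, with $\theta_n=\widetilde\theta_n\circ\gamma_n$,
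\begin{equation}\label{eq:uniform}
\lim\sup_s|\gamma_n(s)-s|=0,\qquad\lim\ \sup_s\big|\lambda_n[0,\theta_n(s)]-\lambda[0,s]\big|=0.
\end{equation}
(In both expressions the $\U$-limit is taken of the supremum over $s$.) Define $\Pi_s$ from these $\theta_n$. The Lipschitz bounds show that $\theta=\lim\theta_n$ is a clock and that each map $s\mapsto\|\Pi_sf^i\|^2$ is continuous.

\textbf{Step 3: The sunspots.} Inductively, let $e^j$ be the component of $f^j$ orthogonal to the closed span of $\{\Pi_se^i:0\le i<j,\ s\in[0,1]\}$. It has the same order as $f^j$, which we call $k_j$. The span is invariant under each $\Pi_s$, so the projection onto it commutes with $\Pi_s$. Therefore the increments of $q_j(s)=\|\Pi_se^j\|^2$ are dominated by those of $\|\Pi_sf^j\|^2$, and $q_j$ is continuous. We have constructed an environment together with a realization. Each $f^j(B)$ is $\xi$-measurable, and hence so is each $[\mu_n(I_n)]$.

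\textbf{Step 4: The strategy.} Let $S_n=\theta_n^{-1}(\tau_n)$, $A^n_s=\PP(S_n\le s\,|\,X)$ and $A_s=\E([A^n_s]\,|\,\zeta)$. As in \eqref{eq:project}, $A$ is adapted to $(\G_s)$. It is nondecreasing, $A_1=1$, and $\E A_s=\lambda[0,s]$. So it has a right-continuous version, and $S=\inf\{s:A_s\ge U\}$ is a strategy.

We have $A_{s-}\le\E([A^n_{s-}]\,|\,\zeta)$, and both sides have mean $\lambda[0,s)$ by the uniform convergence in \eqref{eq:uniform}. They are therefore equal. Consequently, on every grid, the plans $a$ and $a^n$ induced by $S$ and $S_n$ satisfy $a_c=\E([a^n_c]\,|\,\zeta)$. By Step 3, Lemma \ref{le:transfer} applies. A grid that is $\delta$-fine for $S$ is $\delta$-fine for $S_n$ on a set in $\U$. Lemma \ref{le:grid}(b) now gives $d_{\mathcal O}(P(S),P)+R(S)\le2\kappa(\delta)$ for every $\delta>0$.
\end{proof}

We will use one further observation. Let $\mu$ be a $B$-measurable random probability measure on $[0,T]$. For a profile of the $n$-player game, put $D_n=\sup_t|\mu^n[0,t]-\mu[0,t]|$. If $m$ is the empirical measure after at most one player deviates, then
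\begin{equation}\label{eq:deviation}
\sup_td\big((m,t,\rk(m,t)),(\mu,t,\rk(\mu,t))\big)\le(T+1)(D_n+1/n).
\end{equation}

\subsection*{Proof of Theorem \ref{th:limit}}
Write the equilibrium strategies as $\tau_i(X^i)$, and consider the plain strategy $\tau=\tau_{\lceil nU\rceil}(X)$, with $\mu=\Law(\tau\,|\,B)$. Given $B$, the players' stopping times are independent and the average of their laws is $\mu$. So $\mu^n(I)-\mu(I)$ is conditionally centered with variance at most $1/(4n)$, for each interval $I$. Using the initial intervals ending at the $N$-quantiles of $\mu$, we get $\E D_n\le1/N+\sqrt{N/n}$ for every $N$. Thus $x_n=(T+1)(\E D_n+1/n)\to0$.

By \eqref{eq:deviation}, $d_{\mathcal O}(P_n,P(\tau))\le x_n$. By \eqref{eq:deviation} and \eqref{eq:modulus}, each $\tau_i(X)$ is $(\eps_n+2\omega(x_n))$-optimal against $\mu$ among stopping times of $X$. Randomized stopping times are mixtures of these, so $R(\tau)\le\eps_n+2\omega(x_n)$. The theorem follows from the compactness of $\mathcal O$ and Proposition \ref{pr:main}. \qed

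\subsection*{Proof of Theorem \ref{th:converse}}
Fix $\eps>0$. By Proposition \ref{pr:main}, there is a plain strategy $\tau$ with $R(\tau)\le\eps^2$ and $d_{\mathcal O}(P(\tau),P)\le\eps$. Let $\mu=\Law(\tau\,|\,B)$. We may assume that $\tau=\tau^U(X)$, where $\tau^y(X)=\inf\{t:\PP(\tau\le t\,|\,X)\ge y\}$. The set of $y\in(0,1]$ for which $\tau^y$ is not $\eps$-optimal against $\mu$ has measure at most $\eps$. For these $y$, replace $\tau^y$ by a fixed $\eps$-optimal stopping time.

Draw independent uniform variables $y_1,y_2,\ldots$, and let player $i$ use $\tau^{y_i}(X^i)$. Given $B$, these times are i.i.d., with a distribution function uniformly within $\eps$ of that of $\mu$. By the Glivenko--Cantelli theorem, the law of large numbers and Fubini's theorem, we can fix the sequence $(y_i)$ so that two things hold. First, $\limsup_nD_n\le\eps$ almost surely. Second, the measures
\[
\frac1n\sum_{i=1}^n\Law\big(B,W,\mu,\tau^{y_i}(X),\rk(\mu,\tau^{y_i}(X))\big)
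\]
converge to a law within $\eps\operatorname{diam}K$ of $P(\tau)$.

By \eqref{eq:deviation} and \eqref{eq:modulus}, for all large $n$ the profile is an $(\eps+2\omega(2(T+1)\eps))$-Nash equilibrium. Its outcome is within $C\eps$ of $P$, where $C$ depends only on $T$. Now let $\eps$ decrease to zero sufficiently slowly with $n$. \qed

\section{Existence under Assumption B}\label{se:existence}

This section proves Theorem \ref{th:existence}. By Proposition \ref{pr:main} and compactness, it suffices to find plain strategies with arbitrarily small regret.

A fixed time grid does not suffice. A crowd may react to the last increment of the signal, and in continuous time a player could observe almost all of that increment and still preempt the crowd. We will choose the grid so that no increment matters much, by means of the following lemma, which is proved in the appendix.

\begin{lemma}\label{le:borsuk}
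Let $\mathsf G=\{\pm1\}^n$ act on $\Sigma=\{\ell\in\R^n:|\ell|^2=T\}$ by sign changes, and orthogonally on a finite-dimensional Euclidean space $E$. Let $g_i$ be the $i$th generator. Let $\Phi:\Sigma\times E\to E$ be continuous, bounded and equivariant. Let $\iota_1,\ldots,\iota_n:\Sigma\times E\to[0,\infty)$ be continuous and invariant, with $\iota_i=0$ at all points fixed by $g_i$. Then there is a point $(\ell,a)$ with $a=\Phi(\ell,a)$ at which $\ell_i^2+\iota_i(\ell,a)$ does not depend on $i$.
\end{lemma}

Fix $\eps>0$. By the approximation at the start of Section \ref{se:grid}, we may assume that $F$ is regular and that (B.1) or (B.2) holds everywhere up to an additive error $\eps$. It is enough to prove that the infimum of the regrets of plain strategies is then at most $\eps$. Constants $C$ may depend on this $F$, and limits in $n$ are ordinary limits.

\subsection*{Step 1: A finite game with small influences}
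Let $(x_i,y_i)$, $1\le i\le n$, be independent pairs of uniform signs with $\E x_iy_i=\rho$. Put $w_i=(y_i-\rho x_i)/\sqrt{1-\rho^2}$. The \emph{influence} of the $i$th pair on a function $f$ is $\Inf_if=\|f-\E_if\|_2^2$, where $\E_i$ averages over that pair.

For $\ell\in\Sigma$, let $t_i=\ell_1^2+\cdots+\ell_i^2$. Let $B^\ell$ and $W^\ell$ be the piecewise linear paths starting at $0$ with increments $\ell_ix_i$ and $\ell_iw_i$ on $[t_{i-1},t_i]$. They depend continuously on $\ell$, also where some $\ell_i$ vanishes.

Let $E$ be the space of families $a=(a_0,\ldots,a_n)$ in which $a_i$ is a real function of $y_1,\ldots,y_i$, with inner product $\sum_i\E[a_ia_i']$. Let $\mathcal A\subset E$ be the polytope defined by $a_i\ge0$ and $\sum_ia_i=1$. For $a\in\mathcal A$, define $p_i=\E[a_i\,|\,x]$, $M_i=p_0+\cdots+p_i$, $M_{-1}=0$, and
\[
Y_i=F\Big(B^\ell,W^\ell,\sum_jp_j\delta_{t_j},t_i,M_{i-1},M_i\Big).
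\]
Let $\pi$ be the nearest point projection of $E$ onto $\mathcal A$. For $a\in E$, compute $M_i$ and $Y_i$ from $\pi a$, and set
\[
\Phi(\ell,a)=\pi\big(\pi a+(\E[Y_i\,|\,y_1,\ldots,y_i])_{i}\big),\qquad\iota_i(\ell,a)=\max_j\Inf_iM_j.
\]
Let $g_i$ act on $E$ by changing the sign of $y_i$. Changing the signs of $\ell_i$, $x_i$ and $y_i$ together leaves both the paths and the law of $(x,y)$ unchanged. So $\Phi$ is equivariant, and the $\iota_i$ are invariant. If $g_ia=a$, then $\pi a$ does not depend on $y_i$, so $\iota_i=0$.

Lemma \ref{le:borsuk} now gives $(\ell,a)$ with $a=\Phi(\ell,a)$ and $\ell_i^2+\iota_i=\varrho_n$ for all $i$. The fixed point equation says that $a\in\mathcal A$ and that $a$ maximizes $a'\mapsto\sum_i\E[a_i'Y_i]$ over $\mathcal A$.

We claim that $\varrho_n\to0$. Conditioning on $x$ sends a product of $k$ distinct $y_i$ to $\rho^k$ times the corresponding product of the $x_i$. Hence $\sum_i\Inf_iM_j\le C_\rho:=\sup_kk\rho^{2k}$ for each $j$. Also $\|M_j-M_{j'}\|_2^2\le|\E M_j-\E M_{j'}|$ by monotonicity. So for $h>0$, there is a set of at most $1+1/h$ of the $M_j$ such that every other is within $\sqrt h$ of one of them in $L^2$. This yields
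\[
n\varrho_n=T+\sum_i\iota_i\le T+2nh+2C_\rho(1+1/h),
\]
and the claim follows.

Finally, perturb $\ell$ slightly within $\Sigma$ so that all $\ell_i\ne0$. We can do this so that $a$ remains $1/n$-optimal and $\max_i(\ell_i^2+\iota_i)\to0$.

\subsection*{Step 2: A coarse grid}
Let $N_\gamma=\prod_i(\gamma\,\mathrm{Id}+(1-\gamma)\E_i)$ be the operator that resamples each pair independently with probability $1-\gamma$. Call a sequence of functions $f=f_n(x,y)$ \emph{diffuse} if it is bounded in $L^2$ and
\[
\max_i\Inf_if_n\to0,\qquad\lim_{\gamma\uparrow1}\ \sup_n\|f_n-N_\gamma f_n\|_2=0.
\]
The last condition says that $f_n$ can be approximated in $L^2$, uniformly in $n$, by its components of bounded degree. Both conditions can be expressed through $\E|f-f'|^2$, where $f'$ is the value of $f$ after resampling. So Lipschitz functions of finitely many diffuse sequences are diffuse. Conditioning on $x$, or on $y_1,\ldots,y_i$, commutes with all $\E_j$ and also preserves diffuseness.

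Fix $\delta>0$. For large $n$, choose a subgrid $\Gamma$ of $\{t_0,\ldots,t_n\}$, containing $0$ and $T$, whose gaps have length less than $\delta$ and mass at most $\delta/2$ under $\sum_i(\E a_i)\delta_{t_i}$. The number of its points can be bounded in terms of $\delta$ and $T$. Passing to a subsequence, we assume that this number is constant and that the points converge.

For a cell $c$, define $i_c$ by $t_{i_c}=\sup c$. Define plans, $p_c$, $Y_c$ and $R^\Gamma$ as in Section \ref{se:grid}, with $x$, $\sigma(y_1,\ldots,y_{i_c})$, $t_{i_c}$ and $(B^\ell,W^\ell)$ in place of $\xi$, $\G_{s_c}$, $\theta(s_c)$ and $(B,W)$. Consider the plan $a_c=\sum_{i:t_i\in c}a_i$. By Step 1 and the damping factor $\rho^k$, the $p_c$ are diffuse. So are $B^\ell_t$ and $W^\ell_t$ for fixed $t$, and hence so are the $Y_c$. We claim that
\begin{equation}\label{eq:coarse}
\limsup_nR^\Gamma(a)\le\eps+C(\delta+\delta^\alpha).
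\end{equation}

Let $D=C(2\delta+\max_{\text{gaps}}p_c)$, with $C$ the Lipschitz constant of $F$. The Bonami--Beckner inequality $\|p_c\|_2\le\|a_c\|_{1+\rho^2}$ gives \eqref{eq:hyper} again, so $\E D\le C(2\delta+\delta^\alpha)$. We have $|Y_i-Y_c|\le D$ whenever $t_i\in c$. Moreover, each cell has a deterministic index $i(c)\in\{i_c-1,i_c\}$ such that
\begin{equation}\label{eq:tie}
Y_{i(c)}\ge Y_c-D-\eps.
\end{equation}
For a singleton take $i_c$, and for a gap containing some $t_i$ take $i_c-1$. For a gap containing no $t_i$, the rank in $Y_c$ is $(M_{i_c-1},M_{i_c-1})$. In this case take $i_c$ under (B.1) and $i_c-1$ under (B.2). This is the only use of Assumption B.

Let $a'$ be any plan, and let $a''$ be its average over the pairs whose indices are among the $i_c$. There are boundedly many such indices, and the $Y_c$ have vanishing influences. So $\sum_c\E[(a'_c-a''_c)Y_c]\to0$, uniformly in $a'$. Since $a''_c$ depends only on the $y_i$ with $i<i_c$, placing weight $a''_c$ on the index $i(c)$ defines an element of $\mathcal A$. By \eqref{eq:tie} and Step 1,
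\[
\sum_c\E[a'_cY_c]\le\sum_i\E[a_iY_i]+\E D+\eps+o(1)\le\sum_c\E[a_cY_c]+2\E D+\eps+o(1).
\]
This proves \eqref{eq:coarse}.

\subsection*{Step 3: Smoothing}
For $\gamma<1$, the family $N_\gamma a=(N_\gamma a_c)$ is a plan with the same means as $a$. It is diffuse, because splitting at degree $k$ gives
\[
\Inf_i(N_\gamma a_c)\le\rho^{-2k}\Inf_ip_c+\gamma^{2k}\qquad\text{for every }k.
\]
Passing from $a$ to $N_\gamma a$ replaces $p_c$ by $N_\gamma p_c$, and we have $\E[(N_\gamma a_c)Y_c]=\E[a_cN_\gamma Y_c]$. Since $p_c$ and $Y_c$ are diffuse and $F$ is Lipschitz, $R^\Gamma(N_\gamma a)-R^\Gamma(a)\to0$ as $\gamma\uparrow1$, uniformly in $n$. After increasing $C$, we may therefore assume that \eqref{eq:coarse} holds for a diffuse plan $a$.

\subsection*{Step 4: Return to Wiener space}
Complete $1,x_i,w_i$ to an orthonormal basis $1,x_i,w_i,o_i$ of the functions of the $i$th pair. Expand a function $f$ in the product basis. Let $\widehat f$ be obtained by the substitutions
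\[
x_i\to\frac{B_{t_i}-B_{t_{i-1}}}{\ell_i},\qquad w_i\to\frac{W_{t_i}-W_{t_{i-1}}}{\ell_i},\qquad o_i\to O_i,
\]
where the $O_i$ are additional independent standard Gaussian variables. The map $f\mapsto\widehat f$ is a linear isometry that preserves means. It sends $y_i$ to $(X_{t_i}-X_{t_{i-1}})/\ell_i$. Checking one pair at a time, we find that it turns conditioning on $x$ into conditioning on $B$, and conditioning on $y_1,\ldots,y_i$ into conditioning on $\F^X_{t_i}$.

The invariance principle \cite[Section 3]{MOO} gives $\E e^{\mathrm if_n}-\E e^{\mathrm i\widehat f_n}\to0$ for $L^2$-bounded sequences of bounded degree whose maximal influence tends to zero. By truncating degrees and taking linear combinations, a finite vector $f$ of diffuse sequences and its image $\widehat f$ have the same limit in law, along any subsequence on which either converges. Apply this to $(f,\varphi(f))$, with $\varphi$ Lipschitz. We obtain
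\begin{equation}\label{eq:invariance}
\widehat{\varphi(f)}-\varphi(\widehat f)\to0
\end{equation}
in probability, and hence in $L^1$ by $L^2$-boundedness.

Let $A_c=\sum_{c'\le c}a_{c'}$. Define a plan $a^*$ of the plain Brownian game on the grid $\Gamma$ by the cumulative weights
\[
A^*_c=\max_{c'\le c}\big(0\vee\widehat{A_{c'}}\wedge1\big).
\]
By \eqref{eq:invariance}, $a^*_c-\widehat{a_c}\to0$ in $L^1$. Conditioning on $B$ gives $p^*_c-\widehat{p_c}\to0$. The image of $(B^\ell_t,W^\ell_t)$ is the linear interpolation of $(B,W)$ at time $t$, which converges to $(B_t,W_t)$ in $L^2$. Extend the relevant Lipschitz functions to the whole Euclidean space. Then \eqref{eq:invariance} gives $Y^*_c-\widehat{Y_c}\to0$ and $a_c^*Y^*_c-\widehat{a_cY_c}\to0$ in $L^1$. Backward induction in \eqref{eq:snell} shows likewise that each $V_c$ is diffuse and that $V^*_c-\widehat{V_c}\to0$.

Hence $R^\Gamma(a^*)-R^\Gamma(a)\to0$, and for large $n$ every gap satisfies $\E a^*_c<\delta$. By Lemma \ref{le:grid}, the infimum of the regrets of plain strategies is at most $\eps+C(\delta+\delta^\alpha)+\kappa(\delta)$. Letting $\delta\downarrow0$ completes the proof. \qed

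\section{Counterexamples}\label{se:examples}

\subsection*{Proof of Theorem \ref{th:sharp}(a)}
Suppose that $R(S)=0$ and that $\PP(S=s)>0$ for some $s$. Put $p=\nu\{s\}$, so that $\E[p1_{\{S=s\}}]=\E p^2>0$.

If $s=0$, stopping at $h$ instead of $0$ produces a gain tending to $\E p^2$ as $h\downarrow0$. If $s>0$, approximate $\{S=s\}$ by events in $\G_{s-h}\vee\sigma(U)$, and use $S\wedge(s-h)$ on these events. The gain tends to $2\E p^2$. Both cases are impossible, so the law of $S$ has no atoms. By \eqref{eq:hyper}, neither does $\nu$, almost surely. Then $\nu[0,S]$ is uniform and the expected reward is $-1/2$, whereas stopping at $0$ yields $0$. \qed

\subsection*{Proof of Theorem \ref{th:sharp}(b)}
As in Tsirelson's equation without strong solution \cite{Tsirelson}, we use stages accumulating at time zero. The population will be forced to hand a Gaussian variable from each stage to the next, almost unchanged.

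For a functional $\psi$ of $B$, let $Q\psi=\E[\E[\psi\,|\,X]\,|\,B]$. This operator multiplies the $k$th chaos by $\rho^{2k}$. Let $\mathsf J$ be the projection onto the first chaos, and put $d_N=\rho^{2N}-\rho^{2N+2}$. Then $(Q^N-Q^{N+1})/d_N\to\mathsf J$ in operator norm. Choose $N_k\ge1$ for which the error is at most $\frac12 16^{-k}$. Set $i_1=1$ and $i_{k+1}=i_k+N_k+1$. Then choose $\pi_i\in(0,1)$ so small that $\eta_i=(\sum_{j>i}\pi_j)^{1/2}$ satisfies
\begin{equation}\label{eq:small}
2(N_k+1)\,\eta_{i_k}/d_{N_k}\le\tfrac12 16^{-k}\qquad\text{for all }k.
\end{equation}

Let $t_i=4^{-i}T$ and $G_i=(B_{2t_i}-B_{t_i})/\sqrt{t_i}$. Let $E_i$ be the event that $X_{3t_i}-X_{2t_i}$ exceeds a threshold, chosen so that $\PP(E_i)=\pi_i$. A player's \emph{type} is the largest $i$ for which $E_i$ occurs, or $0$ if there is none. It is finite by the Borel--Cantelli lemma.

Let $T_i$ be an affine injection of $[-1,1]$ into $(3t_i,4t_i)$. Let $\phi_i$ be a continuous function that vanishes outside $(3t_i,4t_i)$ and satisfies $\phi_i\circ T_i=\mathrm{id}$. With $\clip x=(-1)\vee x\wedge1$, define the following functions of $(B,m)$:
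\[
g_i=\frac{\int\phi_i\,dm}{\PP(E_i\,|\,B)},\qquad
\psi_i=\begin{cases}
\clip\Big(8^k\Big(\dfrac{g_{i+2}-g_{i+1}}{d_{N_k}}+2^{-k}G_i\Big)\Big)&\text{if }i=i_k,\\[2mm]
\clip g_{i+1}&\text{otherwise.}
\end{cases}
\]
Let $\Psi=T_i(\psi_i)$ for type $i\ge1$, and $\Psi=T$ for type $0$. Then $F=-(t-\Psi)^2$ is a continuous reward.

Suppose that $\tau$ is a strong MFE, and evaluate these functions at $m=\Law(\tau\,|\,B)$. Since $\phi_j(\tau)$ is known to the player at time $4t_j$, the variable $g_j$ is $\F^B_{4t_j}$-measurable. So $\psi_i$ is $\F^B_{2t_i}$-measurable, and $\E[\psi_i\,|\,X]$ is $\F^X_{2t_i}$-measurable. Whether the type is $i$ is known at time $3t_i$. Hence $\E[\Psi\,|\,X]$ is a stopping time, and optimality forces $\tau=\E[\Psi\,|\,X]$.

Given $B$, the increments of $X$ over disjoint intervals are independent. Therefore
\[
g_i=\E\Big[\E[\psi_i\,|\,X]\prod_{j>i}1_{E_j^c}\,\Big|\,B\Big].
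\]
In particular $|g_i|\le1$ and $\|g_i-Q\psi_i\|_2\le\eta_i$. Iterating, $g_{i_k+2}$ and $g_{i_k+1}$ are within $(N_k+1)\eta_{i_k}$ of $Q^{N_k}\psi_{i_{k+1}}$ and $Q^{N_k+1}\psi_{i_{k+1}}$, respectively.

Put $h_k=\mathsf J\psi_{i_k}$ and $v_k=h_{k+1}+2^{-k}G_{i_k}$. By \eqref{eq:small} and the choice of $N_k$,
\[
\|\psi_{i_k}-\clip(8^kv_k)\|_2\le2^{-k}.
\]
The two terms of $v_k$ are independent, so $v_k$ is centered Gaussian with $\|v_k\|_2\ge2^{-k}$. Thus $\|\clip(8^kv_k)-\sgn v_k\|_2^2\le\PP(|v_k|<8^{-k})\le4^{-k}$. Applying $\mathsf J$ gives
\[
\Big\|h_k-\sqrt{2/\pi}\,\frac{v_k}{\|v_k\|_2}\Big\|_2\le2^{1-k}.
\]
It follows that $\|h_k\|_2$, and hence $\|v_k\|_2$, equals $\sqrt{2/\pi}+O(2^{-k})$. Consequently $\|h_k-h_{k+1}\|_2=O(2^{-k})$. So $h_k$ converges in $L^2$ to a centered, nonzero, $\F^B_{0+}$-measurable variable. This contradicts Blumenthal's zero-one law. \qed

\subsection*{Proof of Theorem \ref{th:sharp}(c)}
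By scaling, take $T=1$. Put $\rho_*=\rho^k$, and let $\phi$ be the standard normal distribution function. For standard Gaussian variables $V,Z$ with correlation $\rho_*$, let $\chi(z)=\E[\phi(V)\,|\,Z=z]$. This is an increasing homeomorphism of $\R$ onto $(0,1)$. The map $x\mapsto m_x=\Law(\chi(Z)\,|\,V=x)$ extends to a continuous injection on $[-\infty,\infty]$. By Tietze's theorem there is a continuous $\Psi:\mathcal P([0,1])\to[0,1]$ with $\Psi(m_x)=\phi(x)$. Take $F=-(t-\Psi(m))^2$.

Consider the environment with clock $\theta(s)=(2s-1)^+$ and one sunspot, of order $k$, with $q_1(s)=2s\wedge1$. Stopping at the real time $\chi(\zeta^1_1)$ gives $\mu=m_{\xi^1_1}$ and has zero regret. Let $P$ be the outcome.

Suppose that $P=P(S)$ and $R(S)=0$ in some environment. Then $\mu=m_V$, where $V$ is $\xi$-measurable, standard Gaussian and independent of $B$. The variable $Z=\chi^{-1}(\theta(S))$ satisfies
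\begin{equation}\label{eq:char}
\E[e^{\mathrm i\lambda Z}\,|\,\xi]=\exp\big(\mathrm i\lambda\rho_*V-\tfrac12\lambda^2(1-\rho_*^2)\big),\qquad\lambda\in\R.
\end{equation}
Expand each pair $(\xi^j,\zeta^j)$ in independent pairs of standard Gaussian variables with correlation $\rho^{k_j}$. Enumerate all these pairs as $(x_i,y_i)$, with correlations $\rho_i\le\rho$.

We first show that $V$ is linear in $(x_i)$. Fix all coordinates but $x_i$. Since $Z$ is a function of $U$ and the $y$'s, both $\rho_*V=\E[Z\,|\,\xi]$ and the left side of \eqref{eq:char} are integrals of functions of $y_i$ against the Gaussian kernel with mean $\rho_ix_i$ and variance $1-\rho_i^2$. They extend to entire functions of $x_i$. The latter is bounded in modulus by $\exp(C(\operatorname{Im}x_i)^2)$, with $C=\rho^2/(2-2\rho^2)$. The identity \eqref{eq:char} persists for complex $x_i$. Taking moduli and optimizing over $\lambda$ gives $|\operatorname{Im}V|\le C'|\operatorname{Im}x_i|$. By Liouville's theorem, $V$ is affine in $x_i$, with slope bounded by $C'$.

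So the Hermite expansion of $V$ is multilinear. The conditional expectation of each slope given finitely many coordinates is a bounded polynomial, hence a constant. Thus $V=\sum_i\alpha_ix_i$.

For every $t\in(0,1)$, $V$ is a function of $\mu[0,t]$. It is therefore measurable with respect to $\xi$ up to $\max\{s:\theta(s)\le t\}$. Letting $t\downarrow0$ and using the continuity of the $q_j$, we find that $V'=\E[V\,|\,\zeta]=\sum_i\rho_i\alpha_iy_i$ is $\G_{s_0}$-measurable, where $s_0=\max\{s:\theta(s)=0\}$.

Now $\E[\phi(V)\,|\,\zeta]$ is a strictly increasing function of $V'$, so a player can stop at this real time. Optimality forces $\chi(Z)=\E[\phi(V)\,|\,\zeta]$. As $Z$ is standard Gaussian, $Z=V'/\|V'\|_2$, and $\|V'\|_2=\E[ZV]=\rho_*$. Hence
\[
\sum_i\rho_i^2\alpha_ix_i=\E[V'\,|\,\xi]=\rho_*\E[Z\,|\,\xi]=\rho_*^2V.
\]
So $\rho_i=\rho^k$ whenever $\alpha_i\ne0$. Since $V$ is nonzero and independent of $B$, the environment contains a sunspot of order $k$. \qed

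\subsection*{Proof of Theorem \ref{th:sharp}(d)}
The idea of using a parity rule on a binary tree comes from Simon and Tomkowicz's three-player Bayesian game without approximate equilibria \cite{ST}. We adapt it to a large symmetric game of timing.

Take $T=3$. Label the vertices of the infinite rooted binary tree independently, each with a uniform sign and an independent uniform variable on $[-\frac12,\frac12]$. Realize the labeled tree $\mathsf t$ as a measurable function of $B_1$. Write $(e,\upsilon)$ for the label of the root, $\mathsf t^1,\mathsf t^2$ for the two subtrees, and $\mathsf t^0=\mathsf t$.

Let $I$ be a function of $W_1$ taking the values $0,1,2$ with probabilities $\delta,\frac{1-\delta}2,\frac{1-\delta}2$. The signal filtration is trivial before time $1$ and equal to $\sigma(\mathsf t^I)$ from then on. With $a(t)=(t-2)\vee(-1)$, put
\[
F=1_{\{I=0\}}\,a(t)\,e\,\Big(2\Big|\int a\,dm\Big|-1-\upsilon\Big).
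\]
For a measurable $[-1,1]$-valued function $h$ of a labeled tree, define
\[
f_h=e\big(|h(\mathsf t^1)+h(\mathsf t^2)|-1-\upsilon\big),\qquad\Delta(h)=\E\big[|f_h|-h(\mathsf t)f_h\big]\ge0.
\]

We claim that $c_0=\inf_h\Delta(h)>0$. Suppose instead that $\Delta(h_n)\to0$. The independence of $\upsilon$ gives $\PP(|f_{h_n}|\le x)\le2x$, so $h_n-\sgn f_{h_n}\to0$ in probability. In particular $|h_n|\to1$, and we may replace $h_n$ by a $\pm1$-valued function. For signs we have $|x+x'|-1=xx'$. Since $|\upsilon|\le\frac12$, we obtain
\[
\|h_n-h_n'\|_2\to0,\qquad\text{where }h_n'=e\,h_n(\mathsf t^1)h_n(\mathsf t^2).
\]
Expand $h_n$ in products of the signs on the tree, with coefficients depending on the uniform labels. The squared norms of its homogeneous parts form the law of a random integer $N$. The corresponding law for $h_n'$ is that of $1+N'+N''$, with $N',N''$ independent copies of $N$. Let $k$ be the least integer with $\PP(N\le k)\ge\frac12$. Then $\PP(1+N'+N''\le k)\le\PP(N<k)^2\le\frac14$. Projecting onto degrees at most $k$ gives $\|h_n-h'_n\|_2\ge2^{-1/2}-\frac12$, a contradiction.

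The constant $c_0$ does not depend on $\delta$, and we take $\delta=c_0/16$. In an $\eps_n$-Nash equilibrium, $a(\tau_i)$ is a function $h_i$ of player $i$'s signal. Let $h=\frac1n\sum_ih_i$. Given $\mathsf t$, the signals are independent. So, even after one deviation, $\int a\,d\mu^n$ is within $O(n^{-1/2})$ in $L^1$ of
\[
\delta h(\mathsf t)+\tfrac{1-\delta}2\big(h(\mathsf t^1)+h(\mathsf t^2)\big).
\]
This in turn is within $2\delta$ of $\frac12(h(\mathsf t^1)+h(\mathsf t^2))$. A player who uses the function $h'$ therefore receives $\delta\E[h'(\mathsf t)f_h]$, up to an error of at most $4\delta^2+O(n^{-1/2})$. Each player can use $h'=\sgn f_h$, by stopping at time $1$ or $3$. Averaging over the players gives
\[
\eps_n\ge\delta\Delta(h)-8\delta^2-O(n^{-1/2})\ge c_0^2/32-O(n^{-1/2}).
\]
Any $\eps<c_0^2/32$ has the required property. \qed

\appendix

\section{Proof of Lemma \ref{le:borsuk}}

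We adapt the homotopy proof of the Borsuk--Ulam theorem (see \cite[Section 2.2]{Matousek}) to an action that is not free. For $t\in[0,1]$, put $r_i=\ell_i^2+t\iota_i(\ell,a)$ and
\[
f_t(\ell,a)=\big(a-t\Phi(\ell,a),\ r_1-r_2,\ldots,r_{n-1}-r_n\big)\in E':=E\oplus\R^{n-1}.
\]
This map is equivariant when $\mathsf G$ acts trivially on $\R^{n-1}$. Fix $\Lambda>\sup|\Phi|$ and let $M=\Sigma\times\{|a|\le\Lambda\}$.

No $f_t$ vanishes where $|a|=\Lambda$. No $f_t$ vanishes at a point fixed by some $g_i$, since there $r_i=0$ while $\sum_jr_j\ge T$. The zeros of $f_0$ are given by $a=0$ and $\ell_i=\pm\sqrt{T/n}$. They are nondegenerate and form one free orbit.

Suppose, for a contradiction, that $f_1$ has no zero. Approximate $\Phi$ and the $\iota_i$ uniformly on $M$ by polynomials, and average over $\mathsf G$. By compactness, we may thus assume that $f$ is smooth and still has all the properties just listed.

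Let $\mathcal V$ be the finite-dimensional space of equivariant polynomial maps $\R^n\times E\to E'$ of degree at most $2^n$. If a point has stabilizer $\mathsf H$, evaluation at that point maps $\mathcal V$ onto the fixed space $(E')^{\mathsf H}$. This follows by interpolating on the orbit and averaging.

Let $M_{\mathsf H}$ be the set of points with $|a|<\Lambda$ and stabilizer exactly $\mathsf H$. If $\mathsf H$ moves $j$ coordinates of $\R^n$, then $M_{\mathsf H}$ is empty or is a manifold of dimension
\[
n-1-j+\dim E^{\mathsf H}=\dim(E')^{\mathsf H}-j.
\]
By parametric transversality, for almost every $\psi\in\mathcal V$ and every $\mathsf H$, zero is a regular value of
\[
f+\psi:M_{\mathsf H}\times[0,1]\to(E')^{\mathsf H}
\]
and of its restriction to $t\in\{0,1\}$. Take such a $\psi$ small enough that the listed properties persist.

For $j\ge2$, the domain has smaller dimension than the target, so there are no zeros. For $j=1$ we have $\mathsf H=\{1,g_i\}$, and again there are no zeros. So the zero set of $f+\psi$ in $M\times[0,1]$ is a compact one-dimensional manifold on which $\mathsf G$ acts freely. Its boundary is a single orbit, at $t=0$. The quotient is a compact one-dimensional manifold with exactly one boundary point, which is impossible. \qed

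\end{document}
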